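\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\uin}{u^{\rm in}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\ass}[2]{\medskip\noindent\begin{tabular}{p{1.5cm}|p{12.2cm}}#1: & #2\end{tabular}\par}

\begin{document}

\title{\textsc{Mean-field limit of Hawkes processes\\ with fast synapses}}
\author{Claude}
\date{Autonomous unpublished manuscript}
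\maketitle

\begin{abstract}
We consider $n$ age dependent Hawkes processes in mean-field interaction, with a synaptic time $\eps_n$ such that $\eps_n\to0$ and $n\eps_n\to\infty$. Their formal limit is the instantaneous age structured system of Pakdaman, Perthame and Salort, which is ill-posed at strong coupling.

We prove that an arbitrarily small Brownian component in the external input makes the network converge in probability, through all jumps of the activity, to a single solution of that system. No weak coupling or non-degeneracy condition is imposed. The selected solution depends on $\eta=\lim \log n/(n\eps_n)$. The result covers the exponential kernel with any $\eta\in[0,\infty]$, and excitatory networks with a general kernel and finite $\eta$. For excitatory networks with $\eta=0$, the limit is independent of the kernel and equals the vanishing delay limit of the macroscopic equation. For the exponential kernel we give the selection rule explicitly, and exhibit a network which oscillates below a critical value of $\eta$ and is macroscopically stationary above it.
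\end{abstract}

\textit{Keywords}: Hawkes process, mean-field approximation, elapsed time equation, metastability, regularization by noise

\smallskip
\textit{Mathematical Subject Classification}: 60G55, 60F10, 60H50, 35Q92, 92B20

\section{Introduction}

A Hawkes process \cite{hawkes} is a point process whose intensity is a function of its own filtered past. Networks of such processes are a standard model of spike trains, and their mean-field theory goes back to Delattre, Fournier and Hoffmann \cite{dfh}. In order to describe refractoriness, Chevallier \cite{che} let the intensity of neuron $i$ depend also on its age $S^i_{t-}$, the time elapsed since its last spike. With an external input $f$, and with the time scale $\eps$ of the synapses made explicit, this intensity reads
\begin{equation}\label{eq:intensity}
\lambda^i_t=\Psi\Big(S^i_{t-},\,f(t)+\frac1n\sum_{j=1}^n\int_0^{t-}h_\eps(t-z)N^j(dz)\Big),\qquad h_\eps=\eps^{-1}h(\cdot/\eps).
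\end{equation}
For fixed $\eps$, he proved that the empirical distribution of the ages converges to the solution of the system of Pakdaman, Perthame and Salort \cite{pps1},
\begin{equation}\label{eq:PPSe}\tag{PPS$_\eps$}
\begin{cases}
\partial_tu+\partial_su+\Psi(s,Y_t)u=0,\\
m(t):=u(t,0)=\int_0^\infty\Psi(s,Y_t)u(t,s)ds,
\end{cases}
\quad Y_t=f(t)+\int_0^th_\eps(t-z)m(z)dz.
\end{equation}
Related derivations, also at a fixed synaptic time, are given in \cite{qui,rdl}.\\

Synapses are often much faster than interspike intervals. Accordingly, a large part of the analytic literature \cite{cy,prs,pps1,pps2,tcps} deals with the \emph{instantaneous} system, where $h_\eps$ is replaced by a Dirac mass:
\begin{equation}\label{eq:PPS0}\tag{PPS$_0$}
\begin{cases}
\partial_tu+\partial_su+\Psi(s,f(t)+m(t))u=0,\\
m(t):=u(t,0)=\int_0^\infty\Psi(s,f(t)+m(t))u(t,s)ds.
\end{cases}
\end{equation}
The second line is now an implicit equation for the activity $m(t)$. It has one root for inhibitory or weakly excitatory networks, and the system is then well-posed \cite{stv}. At strong excitation, roots appear and disappear as $u$ evolves. The activity jumps, and one initial condition may have many solutions \cite{stv,tcps}. The discontinuous periodic solutions of \cite{pps2,tcps} belong to this regime. As far as we know, it has remained open which solutions, if any, describe a network of neurons there, and whether \eqref{eq:PPSe} has a limit as $\eps\to0$. The latter limit is explored numerically in \cite{stv}.\\

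We answer both questions in the presence of input noise. The relevant parameter is
\begin{equation}\label{eq:eta}
\eta=\lim_{n\to\infty}\frac{\log n}{n\eps_n}\in[0,\infty].
\end{equation}
Here is the reason. About $K=n\eps_n$ spikes contribute to the synaptic input at a given time. A passage from one root to another therefore has a probability of the form $e^{-Kv}$ per synaptic time, and it is attempted $1/\eps_n=e^{K(\eta+o(1))}$ times. Barriers of height $v<\eta$ are crossed, so that the size of the network leaves a trace in the limit. Our results are the following.
\begin{itemize}
\item Suppose that $f$ has a Brownian component of any size, and that $f(0)$ avoids a countable set. Then the network converges in probability to a solution of \eqref{eq:PPS0} which is a function of $f$, and propagation of chaos holds given $f$ (Theorem \ref{thm:main} and Corollary \ref{cor:chaos}). The roots may be degenerate or infinitely many, and the discontinuous rates of \cite{pps1,pps2} are allowed.
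\item For excitatory networks with $\eta=0$, this solution does not depend on $h$. It is also the limit of \eqref{eq:PPSe}.
\item For the exponential kernel and every continuous input, all limit points obey an explicit rule (Theorem \ref{thm:identification}). The rule interpolates between following a root until it disappears ($\eta=0$) and Maxwell's equal area rule ($\eta=\infty$).
\item The dependence on $\eta$ is real. For neurons with a strict refractory period, there can be a transition from sustained oscillations to stationarity at a critical value $\eta_c$ (Proposition \ref{prop:example}).
\end{itemize}

The closest selection principle in neuroscience is the notion of physical solution for integrate-and-fire networks, due to Delarue, Inglis, Rubenthaler and Tanr\'e \cite{dirt}. That barrier crossing becomes deterministic on exponential time scales is classical: see Freidlin and Wentzell \cite{fw}, Freidlin \cite{fre}, Kifer \cite{kif}, and the self-induced stochastic resonance of \cite{mve}. Our explicit rule is a form of this principle, and it resembles Larsen's $\epsilon$-stable evolutions in fracture mechanics \cite{lar}. Restoring uniqueness by noise goes back to Zvonkin and Veretennikov \cite{ver}.

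Two difficulties are specific to our setting. The noise is scalar, whereas the limit is infinite dimensional, has hysteresis and has no comparison principle. We show that the dynamics becomes monotone when it is parametrized by $f-B\int Y$ instead of $f$, for a large constant $B$. Uniqueness then follows from Girsanov's theorem and a maximal inequality. Moreover, for a general kernel the fast dynamics is not Markovian and has no explicit potential. We compare two networks of different sizes by inserting a finite Markov chain between them.\\

Section \ref{sec:model} presents the network. Section \ref{sec:limit} contains the uniqueness theorem and the selection rule. Section \ref{sec:mf} is devoted to the convergence of the network and to the example. The longer estimates and two auxiliary lemmas are in the appendices.

\paragraph{General notations}
\begin{itemize}
\item The horizon $T>0$ is fixed, and $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$. Densities are identified with measures.
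\item Spaces of measures carry the weak topology, and $d_{BL}$ is the bounded Lipschitz distance.
\item An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.
\end{itemize}

\section{Age dependent Hawkes processes with fast synapses}\label{sec:model}

\subsection{Parameters and representation of the model}

The parameters are the size $n$, the synaptic time $\eps=\eps_n$, a kernel $h$, a Borel intensity function $\Psi:\R_+\times\R\to\R_+$, and a probability density $\uin$ on $\R_+$. We write $K=n\eps$.

On a filtered probability space, let $(\Pi^i)_{i\geq1}$ be independent Poisson measures of intensity $1$ on $\R_+^2$. Let the initial ages $(S^i_0)_{i\geq1}$ be i.i.d. with density $\uin$, and let the input $f^n$ be continuous and adapted. The network is defined by
\begin{equation}\label{eq:thinning}
\begin{gathered}
N^i_t=\int_0^t\!\!\int_0^\infty\mathbf 1_{\{x\leq\Psi(S^i_{z-},Y^n_{z-})\}}\Pi^i(dz,dx),\\
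Y^n_t=f^n(t)+X^n_t,\qquad X^n_t=\frac1n\sum_{j=1}^n\int_{(0,t]}h_\eps(t-z)N^j(dz).
\end{gathered}
\end{equation}
The age $S^i$ grows at unit speed and is reset to $0$ at the points of $N^i$. Since $\Psi$ will be bounded, \eqref{eq:thinning} is solved point by point. We study
\[
Z^n=(f^n,\mu^n,\nu^n),\qquad\mu^n_t=\frac1n\sum_{i=1}^n\delta_{S^i_t},\qquad\nu^n=\delta_{Y^n_t}(dy)\,dt,
\]
with the uniform, Skorokhod and weak topologies for the three coordinates. We also set $\Phi^n_t(y)=\langle\mu^n_t,\Psi(\cdot,y)\rangle$.

\subsection{List of assumptions}

\paragraph{Main assumptions} These hold throughout. Put $\Lambda=\sup\Psi$ and $M=\max(\Lambda,\|\uin\|_\infty)$.

\ass{$(\mathcal A^\Psi_{\rm osc})$}{\textbf{Lipschitz continuity on average.} $M$ is finite. Let $\omega_r(s,y)$ be the oscillation of $\Psi$ on $\{(s',y'):|s'-s|<r,\ |y'-y|<r\}$. There is $L>0$ such that $\int\omega_r(s,y)v(s)ds\leq Lr$ for all $y$, all $r>0$ and all probability densities $v\leq M$.}

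\ass{$(\mathcal A^\Psi_{\rm pos})$}{\textbf{Spontaneous activity.} There are $\delta\geq0$ and $\psi_0>0$ such that $\Psi(s,y)\geq\psi_0$ for $s\geq\delta$, and $\ul:=\psi_0e^{-\Lambda\delta}\int_\delta^\infty\uin$ is positive.}

\ass{$(\mathcal A^h)$}{\textbf{Kernel.} $h$ is a right-continuous probability density on $\R_+$. Its extension by $0$ to $\R$ has finite total variation $H$.}

\ass{$(\mathcal A_\eta)$}{\textbf{Scaling.} $\eps\to0$, $K\to\infty$ and \eqref{eq:eta} holds. In particular, $K^{-1}\log(1/\eps)\to\eta$.}

\paragraph{Additional assumptions} Convergence is proved under either of the following.

\ass{$\mathcal H_1$}{\textbf{Exponential kernel.} $h(t)=e^{-t}$.}

\ass{$\mathcal H_2$}{\textbf{Excitatory network.} $\Psi$ is non-decreasing in $y$, and $\eta<\infty$.}

\begin{rem}
Assumption $(\mathcal A^\Psi_{\rm osc})$ covers bounded Lipschitz functions. It also covers $\Psi(s,y)=\psi(y)\mathbf 1_{s\geq\varsigma(y)}$ with $\psi,\varsigma$ bounded and Lipschitz. The constant $L$ may be arbitrarily large.
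\end{rem}

\section{Study of the limit dynamics}\label{sec:limit}

\subsection{Study of the linear system}

The process $Y^n$ may oscillate quickly between several roots. We therefore describe its limit by a probability measure $\nu_t$ at each time.

\begin{defn}\label{def:triple}
A \emph{triple} $(f,u,\nu)$ consists of a continuous input $f$, a weakly continuous curve of probability densities $u_t\leq M$, and a measure $\nu=\nu_t(dy)dt$ with $\nu_t$ a probability on $f(t)+[0,\Lambda]$, subject to two conditions. For all $t\leq T$ and all bounded Borel $\varphi$,
\begin{equation}\label{eq:mild}
\langle u_t,\varphi\rangle=\langle\uin,\varphi(\cdot+t)\rangle+\int_0^t\!\!\int\big\langle u_z,\Psi(\cdot,y)[\varphi(t-z)-\varphi(\cdot+t-z)]\big\rangle\nu_z(dy)dz.
\end{equation}
With $\Phi_t(y)=\langle u_t,\Psi(\cdot,y)\rangle$, for almost every $t$,
\begin{equation}\label{eq:mean}
\my_t:=\int y\,\nu_t(dy)=f(t)+\int\Phi_t(y)\nu_t(dy).
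\end{equation}
The triple is \emph{sharp} if $\nu_t$ is a Dirac mass $\delta_{Y_t}$ for almost every $t$.
\end{defn}

Equation \eqref{eq:mild} is the transport equation integrated along characteristics. Hence a sharp triple is a solution of \eqref{eq:PPS0}, with $m=Y-f$.

We denote by $\Sigma$ the support of $\nu$, and by $\uY(t)$ and $\oY(t)$ the minimum and the maximum of its section $\Sigma_t$. Since $\Sigma$ is compact, $\uY$ is lower semicontinuous and $\oY$ is upper semicontinuous.

\begin{lem}\label{lem:linear}
For any triple, $\Phi_t(y)$ is Lipschitz in $(t,y)$ and takes its values in $[\ul,\Lambda]$. For any two triples,
\begin{equation}\label{eq:stab}
\|\Phi^1_t-\Phi^2_t\|_\infty\leq\Lambda\|u^1_t-u^2_t\|_1\leq2\Lambda Le^{2\Lambda T}\int_0^t\!\!\iint|y-y'|\,\nu^1_z(dy)\nu^2_z(dy')dz.
\end{equation}
\end{lem}

\begin{proof}
By $(\mathcal A^\Psi_{\rm osc})$, $\Phi_t$ is $L$-Lipschitz. Take $\varphi=\Psi(\cdot,y)$. Equation \eqref{eq:mild} gives $|\langle u_{t+r},\varphi\rangle-\langle u_t,\varphi(\cdot+r)\rangle|\leq\Lambda^2r$, so $\Phi$ is $(L+\Lambda^2)$-Lipschitz in time.

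For fixed $r$, \eqref{eq:mild} shows that $g(t)=u_t([t-r,\infty))$, $t\geq r\vee0$, starts from $\uin([-r,\infty))$ and satisfies $g'\geq-\Lambda g$. The choice $r=t-\delta$ gives $\Phi_t\geq\ul$.

Finally, subtract the two equations \eqref{eq:mild}, take the supremum over $|\varphi|\leq1$, and use $(\mathcal A^\Psi_{\rm osc})$ and Gr\"onwall's lemma to get \eqref{eq:stab}.
\end{proof}

\subsection{Uniqueness by noise}

The argument uses only two properties of the class of solutions under consideration.

\begin{defn}
A family $\mathcal G$ of triples is \emph{ordered} if there is $C>0$ such that, whenever two of its members satisfy
\begin{equation}\label{eq:order}
f^2(t)-f^1(t)>C\|\Phi^1_t-\Phi^2_t\|_\infty
\end{equation}
on some interval $[0,t_1]$, then $\oY^1\leq\uY^2$ almost everywhere on $[0,t_1]$. It is \emph{complete} if, for every $B>0$ and every continuous $w$, some member satisfies $f-B\int_0^\cdot\my_zdz=w$.
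\end{defn}

Fix $\sigma>0$ and a continuous function $f_0$ with $f_0(0)=0$. We consider inputs
\begin{equation}\label{eq:input}
f=c+f_0+\sigma W,
\end{equation}
where $c\in\R$ and $W$ is a Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. A random triple is \emph{adapted} if the restriction of $\nu$ to $[0,t]\times\R$ is $\mathcal F_t$-measurable for every $t$.

\begin{thm}\label{thm:noise}
Let $\mathcal G$ be ordered and complete. There is a countable set $D\subset\R$, depending on $\mathcal G$, $f_0$ and $\sigma$, with the following property. If $c\notin D$, any two adapted triples which have the input \eqref{eq:input} and belong a.s. to $\mathcal G$ are a.s. sharp and equal.
\end{thm}

\begin{proof}
Put $B=2C\Lambda Le^{2\Lambda T}$. We call $w=f-B\int_0^\cdot\my_zdz$ the \emph{reduced input} of a triple.

\medskip
-1. \emph{If two members satisfy $w^1<w^2$ on $[0,t_1]$, then $\oY^1\leq\uY^2$ a.e. on $[0,t_1]$.}
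Inequality \eqref{eq:order} holds at time $0$. Suppose that it first fails at $t\leq t_1$. Then $\oY^1\leq\uY^2$ a.e. on $[0,t]$, and \eqref{eq:stab} gives
\[
C\|\Phi^1_t-\Phi^2_t\|_\infty\leq B\int_0^t(\my^2_z-\my^1_z)dz<f^2(t)-f^1(t).
\]
This is a contradiction. So \eqref{eq:order} holds on $[0,t_1]$, and the claim follows.

\medskip
-2. \emph{A monotone functional.} Let $\Gamma_t(w)$ be the supremum of $\uY(t)$ over the members whose reduced input is strictly below $w$ on $[0,t]$. It is a non-decreasing function of $w|_{[0,t]}$. It is lower semicontinuous in $(t,w)$, hence Borel. We claim that every member with reduced input $w$ satisfies, for each $a>0$,
\begin{equation}\label{eq:sandwich}
\Gamma_t(w)\leq\uY(t)\ \text{ for all }t,\qquad\oY(t)\leq\Gamma_t(w+a)\ \text{ for a.e. }t.
\end{equation}
Let $\uY'$ come from a member entering the supremum $\Gamma_t(w)$. By Step 1, over a neighbourhood of $[0,t]$ in $[0,T]$, the measure $\nu$ is carried by the closed set $\{(z,y):y\geq\uY'(z)\}$. This gives the first inequality. For the second one, apply Step 1 with a member of reduced input $w+a/2$.

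The value $\Gamma_t(w)$ lies between the values $\uY(t)$ of members with reduced inputs $w-1$ and $w$. As $|\my-f|\leq\Lambda$, Gr\"onwall's lemma shows that $\Gamma$ is bounded on bounded sets.

\medskip
-3. \emph{Sharpness.} Let $D$ be the set of discontinuities of the non-decreasing function
\[
c\mapsto\E\Big[\arctan\int_0^T\Gamma_t(c+f_0+\sigma W)dt\Big].
\]
For $c\notin D$, almost every path $w$ of $c+f_0+\sigma W$ satisfies $\int_0^T[\Gamma_t(w+a)-\Gamma_t(w)]dt\to0$ as $a\downarrow0$.

Consider an adapted triple in $\mathcal G$, with reduced input $w$. Since $|\my|\leq|f|+\Lambda$, Novikov's condition holds on short intervals. By Girsanov's theorem \cite[Section 3.5]{ks}, $(w-c-f_0)/\sigma$ is an $(\mathcal F_t)$-Brownian motion under a probability $\mathbb Q$ equivalent to $\Pro$. Hence \eqref{eq:sandwich} shows that the triple is a.s. sharp, with
\begin{equation}\label{eq:sde}
Y_t=\Gamma_t(w)\ \text{ for a.e. }t,\qquad w=f-B\int_0^\cdot\Gamma_z(w)dz.
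\end{equation}

-4. \emph{A maximal inequality.} For $t_0<T$, let $k(t)=(t-t_0)_+^{2/3}$. Call the pair $(t_0,w)$ \emph{regular} if
\begin{equation}\label{eq:regular}
\sup_{0<b\leq1}\frac1b\int_{t_0}^{t_0+r}\big[\Gamma_t(w+bk)-\Gamma_t(w-bk)\big]dt=O(r^{5/6})\quad\text{as }r\downarrow0.
\end{equation}
By monotonicity it suffices to use dyadic $b$ and $r$, so this is a Borel condition.

Fix $(t_0,w)$. The function $a\mapsto\int_{t_0}^{t_0+r}\Gamma_t(w+ak)dt$ is non-decreasing, and its variation on a bounded interval is $O(r)$. Apply the Hardy--Littlewood weak type inequality to its Stieltjes measure. In a bounded interval, the set of $a$ for which the left side of \eqref{eq:regular} at $w+ak$ exceeds $r^{5/6}$ has Lebesgue measure $O(r^{1/6})$. This is summable over dyadic $r$. So $(t_0,w+ak)$ is regular for almost every $a$.

Now $k'\in L^2$, so translations by $ak$ preserve the null sets of Brownian motion started at time $t_0$. By Fubini's theorem, $(t_0,w)$ is a.s. regular if $w$ is prescribed on $[0,t_0]$ and has the increments of $f_0+\sigma W$ afterwards.

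\medskip
-5. \emph{Conclusion.} Let $w^1,w^2$ be the reduced inputs of two adapted triples. Consider the stopping time $\tau=\inf\{t:w^1_t\neq w^2_t\}\wedge T$. Step 4 and the strong Markov property, under the probability $\mathbb Q$ attached to $w^1$, show that $(\tau,w^1)$ is a.s. regular on $\{\tau<T\}$. On this event, set
\[
b(r)=\sup_{0<r'\leq r}(r')^{-2/3}\,|w^1-w^2|(\tau+r').
\]
Then $0<b(r)\leq B\Lambda r^{1/3}$, and $|w^1-w^2|\leq b(r)k$ on $[0,\tau+r]$, where $k$ is taken with $t_0=\tau$. By \eqref{eq:sde}, the monotonicity of $\Gamma$ and \eqref{eq:regular}, there is a finite random constant $C'$ such that
\[
|w^1-w^2|(\tau+r')\leq C'b(r)(r')^{5/6}\qquad\text{for all small }r\text{ and all }r'\leq r.
\]
Thus $b(r)\leq C'r^{1/6}b(r)$, which is impossible for small $r$. Hence $w^1=w^2$ a.s. Then \eqref{eq:sde} gives $\nu^1=\nu^2$, and \eqref{eq:stab} gives $u^1=u^2$.
\end{proof}

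\subsection{The selection rule}

A \emph{landscape} is a pair $\ell=(c,\Phi)$, where $c\in\R$ and $\Phi:\R\to[\ul,\Lambda]$ is continuous. A triple defines the landscapes $\ell_t=(f(t),\Phi_t)$. The function $\mathcal E(p)=\int_0^1e^{pr}dr=(e^p-1)/p$ is an increasing bijection from $\R$ onto $(0,\infty)$. The \emph{potential} $V$ of $\ell$ is defined on $(c,\infty)$, up to a constant, by
\begin{equation}\label{eq:V}
V'(y)=\mathcal E^{-1}\Big(\frac{y-c}{\Phi(y)}\Big).
\end{equation}
So $V'(y)$ has the sign of $y-c-\Phi(y)$. Given $\eta\in[0,\infty]$, we say that:
\begin{itemize}
\item $y'$ is \emph{accessible} from $y$ if $V(a')-V(a)\leq\eta$ whenever $y,a,a',y'$ are in monotone order;
\item $y$ is \emph{right-stable} if $V'(y)\geq0$ and there is no $y'>y$ such that $V(y')<V(y)$ and $\max_{[y,y']}V<V(y)+\eta$;
\item $y$ is \emph{left-stable} if $V'(y)\leq0$ and there is no $y'\in(c,y)$ such that $V(y')<V(y)$ and $\max_{[y',y]}V<V(y)+\eta$.
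\end{itemize}
Both stability properties are closed conditions on $(\ell,y)$. A point having both is called \emph{stable}, and it solves $y=c+\Phi(y)$.

\begin{defn}\label{def:eta}
A triple is an \emph{$\eta$-solution} if, for every $t$ and in the landscape $\ell_t$:
\begin{enumerate}[(a)]
\item every point of $\Sigma_t$ is stable;
\item if points $(t_k,y_k)$ and $(t'_k,y'_k)$ of $\Sigma$, with $t_k<t_k'$, converge to $(t,y)$ and $(t,y')$, then $y'$ is accessible from $y$;
\item when $t=0$, every point of $\Sigma_0$ is accessible from $f(0)+\ul$.
\end{enumerate}
\end{defn}

In words, the activity leaves a well when a deeper one lies behind a barrier lower than $\eta$, and it never climbs a barrier higher than $\eta$.

A one-sided version of these conditions is needed for general kernels. Let $\mathcal B_\eta$ be the family of triples for which there are a lower semicontinuous $Y^-$ and an upper semicontinuous $Y^+$ such that
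\[
f+\ul\leq Y^-\leq\uY\leq\oY\leq Y^+\leq f+\Lambda
\]
and, in the landscape $\ell_t$:
\begin{itemize}
\item $Y^+(t)$ is left-stable and $Y^-(t)$ is right-stable;
\item for $t>0$, $Y^\pm(t)$ is accessible from every limit point of $Y^\pm(z)$ as $z\uparrow t$;
\item for $t=0$, $Y^+(0)$ is accessible from $f(0)+\ul$.
\end{itemize}
Every $\eta$-solution belongs to $\mathcal B_\eta$, with $Y^-=\uY$ and $Y^+=\oY$.

\begin{prop}\label{prop:ordered}
The family $\mathcal B_\eta$ is ordered, with $C=\Lambda/\ul$.
\end{prop}

\begin{proof}
-1. Let two landscapes satisfy $c^2-c^1>C\|\Phi^1-\Phi^2\|_\infty$. For $c^2<y\leq c^1+\Lambda$ we have $(y-c^2)\Phi^1(y)<(y-c^1)\Phi^2(y)$, that is $V_2'(y)<V_1'(y)$. Take $a\leq b$ in this range, with $a$ right-stable for $\ell^2$ and $b$ left-stable for $\ell^1$. The signs of the derivatives exclude $a=b$. We claim that
\begin{equation}\label{eq:key}
\text{$b$ is not accessible from $a$ in $\ell^1$, and $a$ is not accessible from $b$ in $\ell^2$.}
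\end{equation}
For $\eta=0$ this follows from $V_1'(a)>0>V_2'(b)$. Let $\eta>0$, and suppose that $b$ is accessible from $a$ in $\ell^1$. Then $\max_{[a,b]}V_2<V_2(a)+\eta$, so right-stability gives $V_2(b)\geq V_2(a)$. Hence $V_1(b)>V_1(a)$ and $\max_{[a,b]}V_1<V_1(b)+\eta$. This contradicts the left-stability of $b$. The other half of \eqref{eq:key} is symmetric.

\medskip
-2. Let two members of $\mathcal B_\eta$ satisfy \eqref{eq:order} on $[0,t_1]$. The set of times in $[0,t_1]$ at which $Y^{1,+}\geq Y^{2,-}$ is closed. Suppose that it has a first element $t$, and put $a=Y^{2,-}(t)\leq b=Y^{1,+}(t)$.

If $t=0$, then $b$ is accessible in $\ell^1_0$ from $f^1(0)+\ul<a$, hence from $a$. This contradicts \eqref{eq:key}.

If $t>0$, take limit points $y_1\leq y_2$ of $Y^{1,+}$ and $Y^{2,-}$ along one sequence increasing to $t$. If $y_1\leq a$, then $b$ is again accessible from $a$ in $\ell^1_t$. If $y_1>a$, then $a$ is accessible in $\ell^2_t$ from $y_2$, hence from $y_1$. By closedness $y_1$ is left-stable for $\ell^1_t$, so this contradicts \eqref{eq:key} for the pair $(a,y_1)$. Therefore $Y^{1,+}<Y^{2,-}$ on $[0,t_1]$.
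\end{proof}

\section{Mean-field dynamics}\label{sec:mf}

\subsection{Limit points}

Call a sequence of networks \emph{admissible} if their sizes tend to infinity, $(\mathcal A_\eta)$ holds and the inputs $f^n$ are tight. Let $\mathcal L_{h,\eta}$ be the family of triples which lie in the support of the limit law of $Z^n$ for some admissible sequence. Along that sequence, each neighbourhood of such a triple has a probability bounded away from $0$ for large $n$.

\begin{prop}\label{prop:tight}
For every admissible sequence, $(Z^n)$ is tight and its limit laws are carried by $\mathcal L_{h,\eta}$. The family $\mathcal L_{h,\eta}$ is complete.
\end{prop}

\begin{thm}\label{thm:identification}
\begin{enumerate}[(i)]
\item Under $\mathcal H_1$, every member of $\mathcal L_{h,\eta}$ is an $\eta$-solution. In particular, $\eta$-solutions exist for every continuous input.
\item Under $\mathcal H_2$ with $\eta=0$, we have $\mathcal L_{h,0}\subset\mathcal B_0$.
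\item Under $\mathcal H_2$ with $\eta>0$, the family $\mathcal L_{h,\eta}$ is ordered.
\end{enumerate}
\end{thm}

The proofs are given in \ref{app:tight}--\ref{app:general}.

\subsection{Mean-field approximations}

We can now state the main result.

\begin{thm}\label{thm:main}
Assume $\mathcal H_1$ or $\mathcal H_2$. Let all the networks receive the input $f=c+f_0+\sigma W$, where $\sigma>0$ and $W$ is independent of the Poisson measures and of the initial ages. For every $c$ outside a countable set, there is a sharp triple $(f,u,\delta_{Y_t}dt)$, measurable with respect to $f$ and adapted, such that
\begin{equation}\label{eq:conv}
\sup_{t\leq T}d_{BL}(\mu^n_t,u_t)+\int_0^T|Y^n_t-Y_t|dt\xrightarrow[n\to\infty]{}0\quad\text{in probability.}
\end{equation}
Thus $(u,Y-f)$ solves \eqref{eq:PPS0}. Moreover:
\begin{enumerate}[(i)]
\item the limit and the exceptional set depend on $(\eps_n)$ only through $\eta$;
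\item under $\mathcal H_1$, the limit is the unique adapted $\eta$-solution;
\item under $\mathcal H_2$ with $\eta=0$, the limit is the unique adapted $0$-solution, whatever $h$ is, and the solution of \eqref{eq:PPSe} converges to it in the same sense as $\eps\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\mathcal G=\mathcal B_\eta$ under $\mathcal H_1$ or if $\eta=0$, and $\mathcal G=\mathcal L_{h,\eta}$ otherwise. By Proposition \ref{prop:ordered}, Proposition \ref{prop:tight} and Theorem \ref{thm:identification}, this family is ordered, is complete and contains $\mathcal L_{h,\eta}$. Let $c$ avoid the set $D$ of Theorem \ref{thm:noise}.

Statement \eqref{eq:conv} involves only the law of each $Z^n$. We may therefore make the networks independent given $f$. Consider two subsequences, and extract so that they converge jointly in law to $(Z,Z')$. The restrictions of the networks to $[0,t]$ are independent of the increments of $W$ after $t$, and this passes to the limit. So $W$ is a Brownian motion for the filtration generated by $Z$ and $Z'$. By Theorem \ref{thm:noise}, $Z=Z'$ and this triple is sharp.

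We use the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{gk}: a sequence in a Polish space converges in probability if every pair of subsequences has a joint limit point in law carried by the diagonal. Hence $Z^n$ converges in probability. Given $f$, the limit is a limit of independent variables, so it is constant. It is thus a function of $f$, and it is adapted by the independence noted above. Weak convergence of $\nu^n$ to $\delta_{Y_t}dt$ implies that $Y^n\to Y$ in measure. Together with \eqref{eq:volterra} below, this gives \eqref{eq:conv}.

The two subsequences may come from different scalings with the same $\eta$, which proves (i). Assertion (ii) follows from Theorems \ref{thm:identification} and \ref{thm:noise}. When $\eta=0$ the two subsequences may also have different kernels, one of them exponential. This proves the first part of (iii).

Finally, for a given $Y$, the law of the age of a process with intensity $\Psi(S_{t-},Y_t)$ solves \eqref{eq:mild} with $\nu_t=\delta_{Y_t}$, and it is bounded by $M$. Estimate \eqref{eq:stab} uses only these two facts, so Picard iteration gives a unique solution of \eqref{eq:PPSe}, which is adapted. Appendices \ref{app:tight} and \ref{app:zero} apply to these solutions, with all martingale terms equal to zero. Their limit points therefore lie in $\mathcal B_0$, and we conclude as before.
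\end{proof}

Let $\overline N^i$ be obtained from $\Pi^i$ and $S^i_0$ by the first line of \eqref{eq:thinning}, with $Y$ in place of $Y^n$. Given $f$, these processes are i.i.d.

\begin{cor}\label{cor:chaos}
Under the assumptions of Theorem \ref{thm:main}, for each fixed $k$, the spike trains $N^1,\dots,N^k$ coincide on $[0,T]$ with $\overline N^1,\dots,\overline N^k$ with high probability. Given $f$, the age $\overline S^i_t$ of $\overline N^i$ has the density $u_t$.
\end{cor}

\begin{proof}
The conditional law of $\overline S^i_t$ solves the linear equation \eqref{eq:mild}, so it equals $u_t$ by Gr\"onwall's lemma. The ages of $N^i$ and $\overline N^i$ agree until the first discrepancy between these processes. The probability of a discrepancy is therefore at most
\[
\E\int_0^T|\Psi(\overline S^i_t,Y^n_t)-\Psi(\overline S^i_t,Y_t)|dt.
\]
By $(\mathcal A^\Psi_{\rm osc})$, $(\overline S^i_t,Y_t)$ is a.s. a continuity point of $\Psi$. The bound tends to $0$ by \eqref{eq:conv} and dominated convergence.
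\end{proof}

\begin{rem}
By conditioning, $c$ may be random and independent of $W$, with any atomless law. Convergence in probability is preserved by absolutely continuous changes of measure, so stationary Ornstein--Uhlenbeck inputs are covered too.
\end{rem}

\subsection{A phase transition for the strict refractory period}

Assume $\mathcal H_1$, $f=0$ and $T\geq\delta>0$. Let $\Psi(s,y)=\psi(y)\mathbf 1_{s\geq\delta}$, where $\psi$ is Lipschitz, bounded and bounded away from $0$. Then $\Phi_t=A_t\psi$, where $A_t=u_t([\delta,\infty))$. Suppose that $a(y)=y/\psi(y)$ is strictly increasing on $(0,y_1]$ and on $[y_2,\infty)$, and strictly decreasing on $[y_1,y_2]$, with
\begin{equation}\label{eq:osc}
a(y_1)+\delta y_1<1<a(y_2)+\delta y_2.
\end{equation}
An example is $\psi(y)=4\min(2,\max(1,y))^2$ with $\delta=1/2$.

For $A\in[a(y_2),a(y_1)]$, the equation $a(y)=A$ has roots $y_-(A)\leq y_*(A)\leq y_+(A)$. The barriers protecting $y_-$ and $y_+$ are
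\[
v_\pm(A)=\int_{y_\pm(A)}^{y_*(A)}\mathcal E^{-1}\big(a(y)/A\big)dy.
\]
The function $v_-$ decreases strictly to $0$, and $v_+$ increases strictly from $0$. They meet at a unique point $A_c$, with a value $\eta_c>0$. Put $m_c=(1-A_c)/\delta$, which lies in $(y_1,y_2)$ by \eqref{eq:osc}, and take
\[
\uin(s)=m_c\exp\big(-m_c(s-\delta)_+/A_c\big).
\]

\begin{prop}\label{prop:example}
\begin{enumerate}[(i)]
\item If $\eta\geq\eta_c$, the $\eta$-solution is unique, so the network converges to it. It is stationary: $u_t=\uin$, and $\nu_t$ is the probability on $\{y_-(A_c),y_+(A_c)\}$ with mean $m_c$.
\item If $0<\eta<\eta_c$, every $\eta$-solution is sharp. In every time interval of length $\delta$, its activity spends positive time both below $y_1$ and above $y_2$.
\item If $0\leq\eta\leq\eta_c$, then for every $\eta$-solution the first time at which $\oY\geq y_1$ is
\[
t_\eta=\int_{A_c}^{v_-^{-1}(\eta)}\frac{dA}{m_c-y_-(A)}.
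\]
Hence distinct values of $\eta\in[0,\eta_c]$ have no limit point in common.
\end{enumerate}
\end{prop}

The proof is given in \ref{app:example}.

\begin{rem}
\textbf{\emph{On the threshold.}} In this example, no $\eta>0$ gives the same limit as $\eta=0$. So the condition $n\eps_n\gg\log n$ for obtaining a $0$-solution is sharp.

\smallskip\noindent
\textbf{\emph{On the noise.}} In case (i), the pair $(\uin,m_c)$ solves \eqref{eq:PPS0} only if $m_c=y_*(A_c)$, which happens for a single value of $\delta$. Theorem \ref{thm:main} is therefore false for $\sigma=0$. The network holds itself at the coexistence point of two phases, as in the self-organized bistability of \cite{sob}.
\end{rem}

\section{Conclusion}

Under a noisy input, the instantaneous system \eqref{eq:PPS0} describes networks with fast synapses at any coupling strength. It must be supplemented by a selection rule, and this rule depends on the ratio of $n\eps_n$ to $\log n$. Taking first the mean-field limit of \cite{che} and then $\eps\to0$ gives only the case $\eta=0$.

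Several questions are not settled here. We give no rate of convergence. For a general kernel and $0<\eta<\infty$, the limit exists but we have no formula like \eqref{eq:V}, and $\eta=\infty$ is not covered. Inhibitory networks with non-exponential kernels may oscillate on the synaptic time scale, and should require a different description.

\appendix

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:tight}}\label{app:tight}

Let $N=\sum_iN^i$, and let $\tilde N$ be its compensated martingale. Then
\begin{equation}\label{eq:volterra}
X^n_t=\int_0^th_\eps(t-z)\Phi^n_z(Y^n_z)dz+R^n_t,\qquad R^n_t=\frac1K\int_0^th\Big(\frac{t-z}\eps\Big)\tilde N(dz),
\end{equation}
and $\E[(R^n_t)^2]\leq\Lambda H/K$. Hence $(\nu^n)$ is tight and $\E\int_0^T(X^n_t-\Lambda)_+dt\to0$. In any limit, $\nu_t$ is carried by $f(t)+[0,\Lambda]$.

We have $S^i_t\leq S^i_0+T$ and $d_{BL}(\mu^n_t,\mu^n_{t'})\leq|t-t'|+2|N_t-N_{t'}|/n$. Also, $N$ is dominated by a Poisson process of rate $n\Lambda$. So $(\mu^n)$ is tight, with continuous limits $u$. For an interval $I$,
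\[
n\mu^n_t(I)\leq\#\{i:S^i_0+t\in I\}+\sum_i\Pi^i\big(\{z\leq t:t-z\in I\}\times[0,\Lambda]\big).
\]
The law of large numbers then gives $u_t\leq M$.

By $(\mathcal A^\Psi_{\rm osc})$, for each $z$ and $y$, the function $\Psi$ is continuous at $(s,y)$ for $u_z$-almost every $s$. Apply the continuous mapping theorem along sequences $(z_n,y_n)\to(z,y)$. If $\mu^n\to u$ and $\chi$ is bounded and continuous, we get
\begin{equation}\label{eq:cont}
\langle\mu^n_z,\Psi(\cdot,y)\chi(z,\cdot)\rangle\to\langle u_z,\Psi(\cdot,y)\chi(z,\cdot)\rangle\quad\text{locally uniformly in }(z,y),
\end{equation}
and the limit is continuous.

For fixed $t$ and bounded continuous $\varphi$, the pair $(\mu^n,\nu^n)$ satisfies \eqref{eq:mild} up to a centred error of variance $O(1/n)$. Integrating \eqref{eq:volterra} shows that $\int_0^t[X^n_z\wedge\Lambda-\Phi^n_z(Y^n_z)]dz\to0$ in probability. By \eqref{eq:cont}, the limit satisfies \eqref{eq:mild} and \eqref{eq:mean} a.s. It is therefore a.s. a triple, and it lies a.s. in the support of its own law.

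For completeness, use the adapted inputs defined by $f^n(t)=w(t)+B\int_0^t[f^n(z)+X^n_z\wedge\Lambda]dz$. The functions $f^n-w$ are uniformly Lipschitz, so these inputs are tight. Any limit satisfies $f=w+B\int_0^\cdot\my_zdz$ a.s.

\subsection{Proof of Theorem \ref{thm:identification}-(i)}

Fix $Z=(f,u,\nu)\in\mathcal L_{h,\eta}$, an associated sequence of networks, and $t\in[0,T]$. Let $V$ be the potential of $\ell_t$. Put $b(x)=\Phi_t(f(t)+x)$ and $v(x)=V(f(t)+x)$, so that $b(x)\mathcal E(v'(x))=x$.

For $\rho>0$, let $\tau$ be the first time $z$ at which $|f^n(z)-f(z)|+d_{BL}(\mu^n_z,u_z)>\rho$. Let $J=\{z\in[0,T]:|z-t|\leq\rho,\ z<\tau\}$. By \eqref{eq:cont}, for small $\rho$ and $z\in J$, the function $b^n_z(x)=\Phi^n_z(f^n(z)+x)$ is as close to $b$ as we wish on a given compact set. Below, $\rho$ is chosen after the function which determines the test function.

For the exponential kernel, $F(X^n)-\eps^{-1}\int_0^\cdot\mathcal D_zF(X^n_z)dz$ is a martingale, where
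\[
\mathcal D_zF(x)=b^n_z(x)\int_0^1F'(x+r/K)dr-xF'(x).
\]
Let $U\in\mathcal C^1(\R_+)$ satisfy $U'=-1$ near infinity. All functions $U$ below are extended so as to be of this type. If $F'=\pm e^{KU}$, then
\begin{equation}\label{eq:wkb}
\mathcal D_zF(x)=\pm e^{KU(x)}\big[b^n_z(x)\mathcal E(U'(x))-x+o(1)\big],
\end{equation}
with a uniform $o(1)$. On a compact subset of $(0,\infty)$ where $U'\neq v'$, the bracket has the sign of $U'-v'$ for $z\in J$ and large $n$.

\paragraph{Stability.} Suppose that there are functions $F=F_n$ such that $\eps(\sup F-\inf F)\to0$ and, for $z\in J$,
\[
\mathcal D_zF\geq-o(1)\ \text{ on }\R_+,\qquad\mathcal D_zF\geq{\rm const}>0\ \text{ on a fixed neighbourhood of }x.
\]
By optional stopping, the expected time spent by $X^n$ in this neighbourhood during $J$ tends to $0$. If $f(t)+x$ belonged to $\Sigma_t$, that time would be bounded below whenever $Z^n$ is close to $Z$, an event of non-vanishing probability. Hence $f(t)+x\notin\Sigma_t$. We apply this criterion in three cases.

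If $b(x)\neq x$, take for $F'$ a continuous bump around $x$, with the sign of $b(x)-x$.

Suppose that $b(x)=x$, and that right-stability fails because of a point $x'>x$. Between $x$ and $x'$, set
\[
U=v-v(x)+\gamma(1+|\cdot-x|).
\]
For small $\gamma>0$ we have $U(x)>0>U(x')$ and $\max U<\eta$. Extend $U$, with a steep positive slope on the left of $x$, so that $U'>v'$ on $[x/2,x']$, $U<0$ outside $(x/2,x')$, and still $\max U<\eta$. Take $F'=e^{KU}$. The bounds on $\mathcal D_zF$ follow from \eqref{eq:wkb}, and $\eps\int e^{KU}\to0$ by $(\mathcal A_\eta)$.

If left-stability fails because of $x'<x$, use the same formula for $U$. Extend it so that $U'<v'$ on $[x',2x]$, $U<0$ outside $(x',2x)$ and $\max U<\eta$, and take $F'=-e^{KU}$. This proves Condition (a) of Definition \ref{def:eta}.

\paragraph{Accessibility.} Suppose that (b) fails, with limits $f(t)+x$ and $f(t)+x'$. Then $\eta<\infty$, and there are $a,a'$ such that $x,a,a',x'$ are in strictly monotone order and $v(a')-v(a)>\eta$. Let $I$ be the one of $[0,a]$ and $[a,\infty)$ which contains $x$.

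Set $U=v-v(a)-\gamma|\cdot-a|$ between $a$ and $a'$, where $\gamma>0$ is so small that $U(a')>\eta+2\gamma$. Extend $U$ so that $U\leq\gamma$ on $I$. Take $F=\int_0^\cdot e^{KU}$ if $a<a'$, and $F=\int_\cdot^\infty e^{KU}$ otherwise. On $I$, both $F$ and $\mathcal D_zF$ are $O(e^{K\gamma})$. Between $a$ and $a'$, $\mathcal D_zF\leq0$ by \eqref{eq:wkb}. Beyond $a'$, $F\geq e^{K(\eta+2\gamma)}$ for large $n$.

Apply optional stopping from the first visit to $I$ during $J$. The probability that, during $J$, the process $X^n$ visits $I$ and later passes $a'$ is $O(\eps^{-1}e^{-K(\eta+\gamma)})$, which tends to $0$. But fix a large $k$ in (b). Since $t_k<t'_k$, this event occurs whenever $Z^n$ is close enough to $Z$, a contradiction. Since $X^n_0=0$, the same argument with $t=0$ and $x=0$ proves (c).

\subsection{Proof of Theorem \ref{thm:identification}-(ii)}\label{app:zero}

Let $\gamma>0$. On an interval of length $\eps$, the predictable bracket of $\tilde N$ increases by at most $K\Lambda$. By Bernstein's inequality for martingales, the probability that $\tilde N$ oscillates there by more than $\gamma K$ is exponentially small in $K$. Since $\eta=0$, only $e^{o(K)}$ such intervals are needed to cover $[0,T]$. Integrating by parts on each of them and using $(\mathcal A^h)$, we obtain $\sup_t|R^n_t|\to0$ in probability.

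A triple of $\mathcal L_{h,0}$ is therefore the limit of deterministic realizations of $Z^n$ for which $\sup_t|R^n_t|\to0$. By \eqref{eq:volterra} and \eqref{eq:cont}, these satisfy
\begin{equation}\label{eq:det}
Y^n_t=f(t)+\int_0^th_\eps(t-z)\Phi_z(Y^n_z)dz+o(1)\quad\text{uniformly in }t.
\end{equation}
Following Barles and Perthame \cite{bp}, let $Y^+(t)$ and $Y^-(t)$ be the upper and lower limits of $Y^n_z$ as $n\to\infty$ and $z\to t$. At time $0$, redefine $Y^-(0)=\liminf_{t\downarrow0}Y^-(t)$. These functions are semicontinuous and enclose $\Sigma$. As $\Phi_z$ is non-decreasing, \eqref{eq:det} gives
\[
Y^+(t)\leq f(t)+\Phi_t(Y^+(t)),\qquad Y^-(t)\geq f(t)+\Phi_t(Y^-(t)).
\]
The second inequality is obtained for $t>0$ and extends to $t=0$ by continuity. For $\eta=0$ these are the required stability properties. They also give $f+\ul\leq Y^-$ and $Y^+\leq f+\Lambda$.

Let $y$ be a left limit point of $Y^+$ at $t$, so that $y\leq Y^+(t)$. If $Y^+(t)$ is not accessible from $y$, then $f(t)+\Phi_t(a)<a$ for some $a\in(y,Y^+(t))$. Choose $t'<t$ and $\gamma>0$ such that $Y^+(t')<a$, and $f(z)+\Phi_z(a)\leq a-2\gamma$ for $z$ in an interval $J$ which is a neighbourhood of $[t',t]$. For large $n$, $Y^n\leq a$ on a fixed neighbourhood of $t'$.

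Suppose that $Y^n$ exceeds $a$ at some later times of $J$, and let $z_n$ be their infimum. By \eqref{eq:det} and monotonicity, for large $n$ we have $Y^n\leq a-\gamma$ at $z_n$ and shortly afterwards. This is absurd. So $Y^+(t)\leq a$, contrary to the choice of $a$.

The argument for $Y^-$ is symmetric. At $t=0$, the argument for $Y^+$ applies with $t'=0$ and $y=f(0)+\ul$, because the past is empty.

\subsection{Proof of Theorem \ref{thm:identification}-(iii)}\label{app:general}

Put $\eta'=\eta+1$ and $C=3+2H\eta'/\ul$. Let $Z^1,Z^2\in\mathcal L_{h,\eta}$ satisfy \eqref{eq:order} on $[0,t_1]$. We construct a piecewise constant function which separates them.

\paragraph{Freezing the landscapes.} Choose $\gamma>0$ so small that $d(t)=\frac12\|\Phi^1_t-\Phi^2_t\|_\infty+\gamma$ satisfies $\frac12(f^2-f^1)>Cd+5\gamma$ on $[0,t_1]$. Take a partition $0=s_0<s_1<\dots$ of $[0,t_1]$. Let $c_l$, $\hat\Phi_l$ and $d_l$ be the values at $s_l$ of $\frac12(f^1+f^2)$, $\frac12(\Phi^1+\Phi^2)$ and $d$. If the partition is fine enough, then $C|d_l-d_{l-1}|\leq\gamma$ and, on a neighbourhood of $[s_{l-1},s_l]$,
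\begin{equation}\label{eq:frozen}
\|\Phi^i_t-\hat\Phi_l\|_\infty<d_l\quad(i=1,2),\qquad f^1+Cd_l+5\gamma<c_l<f^2-Cd_l-5\gamma.
\end{equation}

\paragraph{Discretizing the network.} Let $q$ be the function of Lemma \ref{lem:poisson}. Choose $\Delta>0$ such that $H\Delta\leq1/2$ and $\bar q:=q(\Delta\Lambda,\eta')\leq\gamma/(4H)$. Put $h_j=h(j\Delta)$, so that $\Delta\sum_{j\geq1}h_j\leq3/2$. Let $Kn_k$ be the number of spikes in the block $I_k=(k\Delta\eps,(k+1)\Delta\eps]$, with $n_k=0$ for $k<0$.

There are $e^{K(\eta+o(1))}$ blocks, and $\Pro(n_k>\bar q)\leq e^{-K\eta'}$ by Chernoff's bound. So with high probability all the $n_k$ are at most $\bar q$. On this event, for a large fixed integer $J$,
\begin{equation}\label{eq:disc}
\Big|X^n_t-\sum_{j=1}^Jh_jn_{k-j}\Big|\leq\gamma\qquad\text{for all }k\text{ and }t\in I_k.
\end{equation}
Indeed, the current block and the oscillation of $h$ contribute at most $3H\bar q$. The older blocks contribute at most $\bar q\sum_{j>J}\sup_{[(j-1)\Delta,(j+1)\Delta]}h$, which is the tail of a convergent series.

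\paragraph{A finite chain.} Let $\rho=\gamma/(3JH)$ and $\mathcal X=\rho\mathbb Z\cap[0,\bar q]$. Let $(\xi_k)$ be i.i.d. with density $\frac K2e^{-K|\xi|}$. The state of the chain at step $k$ is $\mathbf x=(\hat n_{k-1},\dots,\hat n_{k-J})\in\mathcal X^J$. \emph{Rule $l$} sets
\[
\hat Y_k=c_l+\sum_{j=1}^Jh_j\hat n_{k-j},\qquad\hat n_k=Q_l(\mathbf x,\xi_k).
\]
Here $Q_l(\mathbf x,\cdot):\R\to\mathcal X$ is a non-decreasing step function within $2\rho$ of $q(\Delta\hat\Phi_l(\hat Y_k),\cdot)$ on $[-\eta',\eta']$. By moving the jump points slightly, we make the jump points of all these functions, together with $\eta$, linearly independent over $\mathbb Q$.

From each state, the transition given by $\xi=0$ has a probability tending to $1$. Every other possible transition has a probability $e^{-K(|\vartheta|+o(1))}$, where $\vartheta$ is a jump point, and distinct transitions use distinct jump points. So Lemma \ref{lem:chain} applies to each rule.

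Start from $\mathbf x^0=0$. Let $\mathcal O_l$ be the cycle which the lemma associates with $\mathbf x^{l-1}$ under rule $l$. Fix a state $\mathbf x^l\in\mathcal O_l$, and let $y_l$ be the minimum of $\hat Y$ on $\mathcal O_l$. None of these objects depends on $n$. We switch from rule $l$ to rule $l+1$ at the first block after time $s_l$ in which the state is $\mathbf x^l$. By Lemma \ref{lem:chain}, while rule $l$ is in force, the chain runs along $\mathcal O_l$ outside a set of times whose measure tends to $0$ in probability. In particular, the switching times converge to the $s_l$ in probability.

\paragraph{Coupling.} Consider networks associated with $Z^1$. On an enlarged space, a point process with an intensity is the thinning of a Poisson measure \cite[Lemma 4]{bm}. So we may write $N(dt)=\Pi(dt\times[0,n\Phi^n_{t-}(Y^n_{t-})])$. Put
\[
\lambda_k=\min\big(\Lambda,\hat\Phi_l(\hat Y_k)+d_l\big),\qquad p_k=K^{-1}\Pi(I_k\times[0,n\lambda_k]).
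\]
Given the past, $Kp_k$ is Poisson with mean $K\Delta\lambda_k$. Using auxiliary randomness, we construct $\xi_k$, independent of the past, so that $p_k$ is conditionally a non-decreasing function of $\xi_k$. These variables drive the chain. With high probability, every sum of $J$ consecutive $|\xi_k|$ is at most $\eta'$. There are finitely many possible values of $\lambda_k$, so Lemma \ref{lem:poisson} then gives, for large $n$,
\begin{equation}\label{eq:pk}
|p_k-\hat n_k|\leq3\rho+(2\Delta+2|\xi_k|/\ul)\,d_l.
\end{equation}

Work on the above events of high probability, and suppose that $Z^n$ is close to $Z^1$. By \eqref{eq:cont} and \eqref{eq:frozen}, we have $\Phi^n_t(\hat Y_k)\leq\lambda_k$ and $f^n(t)<c_l-Cd_l-5\gamma$ on $I_k$. Assume that $n_j\leq p_j$ for $0\leq j<k$. Then \eqref{eq:disc}, \eqref{eq:pk} and the choice of $C$ give, on $I_k$,
\begin{equation}\label{eq:step}
Y^n_t\leq f^n(t)+\gamma+\sum_{j=1}^Jh_j\hat n_{k-j}+3JH\rho+(Cd_l+\gamma)\leq\hat Y_k-2\gamma.
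\end{equation}
Since $\Phi^n_t$ is non-decreasing, it follows that $n_k\leq p_k$. By induction, \eqref{eq:step} holds up to time $t_1$.

For networks associated with $Z^2$, use $\lambda_k=\max(\ul/2,\hat\Phi_l(\hat Y_k)-d_l)$. The same induction, with reversed inequalities, gives $Y^n\geq\hat Y_k$ on $I_k$. Hence $Y^n\geq y_l$ on $[s_{l-1},s_l]$, outside a set of vanishing measure.

\paragraph{Sliding.} For $Z^1$, it remains to replace $\hat Y_k$ by its minimum over the cycle. We use a discrete form of the sliding method \cite{bn}. Call $I_k$ \emph{calm} if $|\xi_k|$ is smaller than all the $|\vartheta|$, and $\Pi(I_k\times[0,n\lambda])\leq K(\Delta\lambda+\rho)$ for every possible value $\lambda$ of the $\lambda_j$. Each block is calm with high probability.

Consider a stretch of calm blocks during which the chain runs along $\mathcal O_l$. Suppose that, for some $r\geq0$, $Y^n\leq\hat Y_{j+r}$ on $I_j$ for $k-J\leq j<k$. For these $j$,
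\[
n_j\leq\Delta\lambda_{j+r}+\rho\leq\hat n_{j+r}+3\rho+\Delta d_l.
\]
As in \eqref{eq:step}, we get $Y^n\leq\hat Y_{k+r}-2\gamma$ on $I_k$. Summation by parts gives $|\hat Y_{j+1}-\hat Y_j|\leq H\bar q\leq\gamma$. Hence $Y^n\leq\hat Y_{k+r+1}$ on $I_k$.

Start from $r=0$ and iterate $|\mathcal O_l|$ times. We obtain $Y^n\leq y_l$ on every block lying at least $(J+1)|\mathcal O_l|$ blocks from both ends of the stretch. All but a vanishing fraction of the blocks in $[s_{l-1},s_l]$ are of this kind.

These conclusions hold, with non-vanishing probability, for realizations arbitrarily close to $Z^1$ and to $Z^2$ respectively. Therefore $\oY^1\leq y_l\leq\uY^2$ on $(s_{l-1},s_l)$.

\subsection{Proof of Proposition \ref{prop:example}}\label{app:example}

Write $m=\my$, and extend it by $m=m_c$ on $[-\delta,0)$. Equations \eqref{eq:mild}, with $\varphi=\mathbf 1_{[0,\delta)}$, and \eqref{eq:mean} give
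\begin{equation}\label{eq:mass}
A_t+\int_{t-\delta}^tm_zdz=1.
\end{equation}
In particular $A'=m_c-m$ on $[0,\delta]$, and $A_0=A_c$. For $\eta>0$, stable points are local minima of $V$, so they lie outside $[y_1,y_2]$.

\medskip
-(i) If $A>A_c$, the lower root, when it exists, is separated from a deeper well by a barrier $v_-(A)<\eta$. So it is not stable, and $m_t>y_2>m_c$ whenever $A_t>A_c$. In the same way, $m_t<y_1<m_c$ whenever $A_t<A_c$. Hence $(A-A_c)^2$ is non-increasing on $[0,\delta]$, so $A=A_c$ and $m=m_c$ there. By \eqref{eq:mass}, the argument can be repeated on the following intervals. This determines $\nu_t$, and gives $\int\psi\,d\nu_t=m_c/A_c$. The density $\uin$ is stationary for the resulting linear equation, so $u_t=\uin$. Existence follows from Theorem \ref{thm:identification}.

\medskip
-(ii) The upper root is accessible from the lower one only if $A>A_c$, and the converse requires $A<A_c$. By Condition (b), each time has a neighbourhood in which one of the two passages cannot occur. So $\Sigma_t$ is a singleton outside a finite set of times. Suppose that $m\leq y_1$ a.e. on $[t-\delta,t]\subset[0,T]$. Then $A_t\leq a(y_1)$, and \eqref{eq:mass} contradicts \eqref{eq:osc}. The case $m\geq y_2$ is excluded in the same way.

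\medskip
-(iii) For $\eta=\eta_c$ this follows from (i), so let $\eta<\eta_c$. By \eqref{eq:osc}, $t_\eta\leq(a(y_1)-A_c)/(m_c-y_1)<\delta$. Let $t^*$ be the first time at which $\oY\geq y_1$. Before $t^*\wedge\delta$ we have $A'=m_c-y_-(A)>0$.

If $t^*<t_\eta$, then $v_-(A_{t^*})>\eta$, and the passage at $t^*$ violates Condition (b) or (c). Suppose that $t^*>t_\eta$. For $\eta>0$, the lower root is not stable just after $t_\eta$, which violates (a). For $\eta=0$, we have $y_1\in\Sigma_{t_\eta}$, contrary to the definition of $t^*$. Hence $t^*=t_\eta$, which is strictly decreasing in $\eta$.

\section{Lemmas}

\subsection{Poisson quantiles}

Let $\mathcal I_\lambda(x)=x\log(x/\lambda)-x+\lambda$. For $\xi>-\lambda$, let $q(\lambda,\xi)$ be the solution $x$ of $\mathcal I_\lambda(x)=|\xi|$ such that $x-\lambda$ has the sign of $\xi$. For $\xi\leq-\lambda$, set $q(\lambda,\xi)=0$.

\begin{lem}\label{lem:poisson}
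The function $q$ is continuous, $q(\lambda,\xi)\to0$ as $\lambda\to0$, and $0\leq\partial_\lambda q\leq2+|\xi|/\lambda$ almost everywhere. Write a Poisson variable of mean $K\lambda$ as $Kp(\xi)$, where $p$ is non-decreasing and $\xi$ has the density $\frac K2e^{-K|\xi|}$. Then $p\to q(\lambda,\cdot)$ locally uniformly as $K\to\infty$.
\end{lem}

\begin{proof}
Continuity is clear, and $\mathcal I_\lambda(x)\to\infty$ as $\lambda\to0$ for each $x>0$. Where $q>0$, the derivative $\partial_\lambda q=(q/\lambda-1)/\log(q/\lambda)$ lies between $1$ and $q/\lambda$. Moreover $q\leq2\lambda+|\xi|$, because $\mathcal I_\lambda(x)\geq x-(e-1)\lambda$.

By Cram\'er's theorem, the tail of the Poisson variable beyond $Kx$ has probability $e^{-K(\mathcal I_\lambda(x)+o(1))}$, on either side of the mean. So $p$ converges pointwise to $q(\lambda,\cdot)$. The convergence is locally uniform because $p$ is monotone and the limit is continuous.
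\end{proof}

\subsection{Markov chains with rare transitions}

The next lemma is a version of the theorem on metastable states of \cite[Chapter 6]{fw}. We include a short proof of the form that we use.

\begin{lem}\label{lem:chain}
Let $P_K$ be transition matrices on a finite set. Assume that each entry is either identically zero or of the form $e^{-K(\kappa(x,x')+o(1))}$, and that each $x$ has exactly one successor of cost $\kappa=0$. Assume also that $\eta>0$ and the positive costs form a linearly independent family over $\mathbb Q$. Then for each $x$ there is a cycle $\mathcal O$ of zero cost edges, depending only on $x$, $\kappa$ and $\eta$, such that
\[
\eps\sum_{k\leq A/\eps}P_K^k(x,\mathcal O^c)\to0\qquad\text{for all }A>0\text{ and all }\eps=e^{-K(\eta+o(1))}.
\]
\end{lem}

\begin{proof}
Consider spanning forests with edges oriented towards the roots. Give such a forest the weight $\eps^{\#{\rm roots}}\prod_{\rm edges}P_K(e)$. The matrix-forest theorem \cite{ca} states that the $(x,x')$ entry of
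\[
\eps(\eps+1-P_K)^{-1}=\eps\sum_{k\geq0}(1+\eps)^{-k-1}P_K^k
\]
is the fraction of the total weight carried by the forests in which $x'$ is the root of $x$. As $K\to\infty$, the weight concentrates on the forests which minimize $\eta\,\#{\rm roots}+\sum\kappa(e)$. By linear independence, all of them have the same edges of positive cost. Let $g$ send each state along its edge in this common set if it has one, and along its zero cost edge otherwise.

In a minimizing forest, adding the zero cost edge of a root must close a cycle, since otherwise the total cost would decrease by $\eta$. This cycle has no edge of positive cost, since exchanging such an edge for the added one would also decrease the cost. So the root of $x$ always lies on the cycle $\mathcal O$ reached by the $g$-orbit of $x$, and this cycle has zero cost. Hence $\eps\sum_k(1+\eps)^{-k-1}P_K^k(x,\mathcal O^c)\to0$, which gives the claim.
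\end{proof}

\end{document}
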